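\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\ket}[1]{\left|{#1}\right\rangle}
\newcommand{\bra}[1]{\left\langle{#1}\right|}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\NF}{\mathcal{N}^{F}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}

\title{Entanglement flux through event horizons: Exact laws for fermionic and bosonic wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute exactly how entanglement with a wave packet of a Dirac field is shared among the regions of a space-time with a horizon. If an observer is maximally entangled with the packet, her fermionic negativity with any region is half the integral of the packet's Dirac current over that region. This holds for every packet, in every globally hyperbolic space-time, and for every state of the other modes, Gaussian or not. The conservation law found by Mart\'in-Mart\'inez and Le\'on in the single mode approximation thus becomes an exact local continuity equation. For several packets we obtain a determinant formula. With the ordinary partial transpose the law becomes an upper bound, which no normalisable packet on the Minkowski vacuum attains across a Rindler horizon. For scalar fields we find exactly when the negativity vanishes on each side of the horizon, and show that no such law holds.
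\end{abstract}

\maketitle

\section{Introduction}

A basic question of relativistic quantum information is what happens to entanglement when a horizon hides part of a field from one of the parties. In the standard setting an inertial observer, Alice, holds one half of a Bell pair. The other half is a field mode, which Rob reads while accelerating uniformly. Rob only reaches region I of Rindler space-time, and the modes of region IV are assigned to a second observer, AntiRob.

Because of the Unruh effect \cite{Unruh,Takagi}, the entanglement of Alice and Rob decreases with acceleration. It disappears in the limit for a scalar field \cite{FM}, and partly survives for fermions \cite{Alsing,ML09}. Mart\'in-Mart\'inez and Le\'on \cite{ML} followed the lost entanglement to the other side of the horizon. For a Dirac field they found that the two negativities obey
\begin{equation}\label{old}
\N_{AR}=\tfrac12\cos^2r_d,\qquad \N_{A\bar R}=\tfrac12\sin^2r_d,\qquad \N_{AR}+\N_{A\bar R}=\tfrac12 ,
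\end{equation}
where $r_d$ parametrises the acceleration. For a scalar field they found $\N_{A\bar R}=0$.

These results rest on the single mode approximation (SMA). Bruschi \emph{et al.} \cite{Bruschi} showed that the SMA amounts to exciting a particular Unruh mode of sharp Rindler frequency. They recovered \eqref{old} for that mode, and found that the negativities change as soon as the two Unruh modes of one frequency are superposed. The fermionic calculation then also requires care with operator ordering \cite{MM11,MM12}. Localised detector modes were studied in \cite{Dragan}. Recently it was stressed in \cite{Monem} that the survival of fermionic entanglement depends on the read-out, since thermal noise can make the ordinary negativity vanish.

General monogamy relations do not explain \eqref{old}. He and Vidal \cite{HV} observed that negativity violates linear monogamy, and conjectured the quadratic version, which Lyu \cite{Lyu} has proved for all finite-dimensional tripartite pure states. In our setting it reads $\N_{AR}^2+\N_{A\bar R}^2\le1/4$. This allows the sum in \eqref{old} to be anywhere between $0$ and $1/\sqrt2$.

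In this paper we make no approximation on the modes, and each observer holds the whole field algebra of his region. We consider three bipartitions:
\begin{enumerate}
\item Alice-Rob $(AR)$
\item Alice-AntiRob $(A\bar R)$
\item Alice and an arbitrary region $O$ of a Cauchy surface $(AO)$
\end{enumerate}

We use the fermionic negativity $\NF$ of Shapourian, Shiozaki and Ryu \cite{SSR}, an entanglement monotone adapted to anticommuting operators \cite{SR}. Our main result is that, when Alice is maximally entangled with a Dirac wave packet $f$ whose current is $j_f^\mu$,
\begin{equation}\label{main}
\NF_{AO}=\frac12\int_O j_f^\mu\,d\Sigma_\mu .
\end{equation}
No assumption is made on the state of the other modes. The existing calculations of $\NF$ for scattering and dissipation, such as \cite{GE,AC,CA}, rely on the covariance matrix of a Gaussian state. Ours is algebraic and needs no Gaussianity. To our knowledge \eqref{main} is new even for Gaussian backgrounds.

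The paper is organised as follows. Section \ref{sec2} describes wave packets as seen by accelerated observers, and section \ref{sec3} defines the states and the two negativities. In section \ref{sec4} we prove \eqref{main} and its extension to several packets, and show that the ordinary negativity satisfies the corresponding inequality. Section \ref{sec5} treats the scalar field, and section \ref{sec6} contains our conclusions.

\section{Dirac and scalar wave packets from accelerated frames}\label{sec2}

Consider a Dirac field on a globally hyperbolic space-time with a spin structure \cite{Dimock}. The solutions of the Dirac equation form a Hilbert space $\hh$ with norm
\begin{equation}
\|f\|^2=\int_\Sigma j_f^\mu\,d\Sigma_\mu ,
\end{equation}
which does not depend on the Cauchy surface $\Sigma$ because $\nabla_\mu j_f^\mu=0$. The field algebra is generated by operators $b^\dagger(f)$, linear in $f$, and their adjoints, with
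\begin{equation}
\{b(f),b^\dagger(g)\}=\langle f,g\rangle,\qquad \{b(f),b(g)\}=0 .
\end{equation}
Both signs of the energy are included in $\hh$, so antiparticles are accounted for.

For a region $O\subset\Sigma$, let $E_O$ be the projector that sets Cauchy data to zero outside $O$. The modes of the region are the vectors of $E_O\hh$.

In Minkowski space-time we take $\Sigma=\{t=0\}$. Rob's projector $E$ corresponds to $z>0$, and AntiRob's is $\bar E=1-E$. If $P$ projects on positive energy solutions, the vacuum satisfies
\begin{equation}\label{twopt}
\langle b^\dagger(f)b(g)\rangle=\langle g,(1-P)f\rangle .
\end{equation}

Let $K$ be the generator of boosts along $z$ on one particle states. It has purely continuous spectrum, and its generalised eigenvectors are the Unruh modes \cite{Unruh,Takagi,Bruschi}. The eigenvalue $\omega$ corresponds to the proper frequency $a|\omega|$ for an observer with acceleration $a$. For $\omega>0$, a Dirac Unruh mode has amplitude $\cos r_d$ on a Rindler mode of region I and $\sin r_d$ on a mode of region IV, with $\tan r_d=e^{-\pi\omega}$. For $\omega<0$ the regions are exchanged. Different Unruh modes are built from orthogonal Rindler modes, so on $P\hh$
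\begin{equation}\label{PEP}
PEP=\frac{1}{1+e^{-2\pi K}},\qquad P\bar EP=\frac1{1+e^{2\pi K}} .
\end{equation}

For either statistics, a normalised one particle packet $f$ has a probability distribution $\mu_f$ of Rindler frequencies, namely the spectral measure of $K$. The SMA replaces $\mu_f$ by a point mass $\delta_\omega$ with $\omega>0$. The modes of \cite{Bruschi} correspond to $|q_R|^2\delta_\omega+|q_L|^2\delta_{-\omega}$.

For the real scalar field, write $W(v)=e^{i[a(v)+a^\dagger(v)]}$, where $v$ is a one particle vector. Rob's von Neumann algebra is generated by the $W(v)$ with $v$ in a closed real subspace $\mathcal H_I$. We will use the Bisognano-Wichmann theorem in its one particle form \cite{BW,BGL}. It states that
\begin{equation}
S(v_1+iv_2)=v_1-iv_2,\qquad v_1,v_2\in\mathcal H_I ,
\end{equation}
defines a closed, densely defined antilinear operator with $S=Je^{-\pi K}$. Here $J$ is an antiunitary involution and $Je^{-\pi K}J=e^{\pi K}$. Consequently
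\begin{equation}\label{adjoint}
S^\dagger=Je^{\pi K},\qquad SS^\dagger=e^{2\pi K},
\end{equation}
where the adjoint is defined by $\langle S^\dagger f,z\rangle=\langle Sz,f\rangle$. For AntiRob, $K$ is replaced by $-K$. The usual scalar parameter is given by $\tanh r_s=e^{-\pi|\omega|}$.

\section{Entangled states and partial transposes}\label{sec3}

Alice's system is an additional register, which is fermionic in the Dirac case. The basic state is
\begin{equation}\label{state}
\ket\Psi=\frac1{\sqrt2}\left(\ket0_A\ket{\psi_0}+\ket1_A\ket{\psi_1}\right).
\end{equation}
For the scalar field, $\psi_0=\Omega$ is the Minkowski vacuum and $\psi_1=a^\dagger(f)\Omega$. For the Dirac field,
\begin{equation}\label{diracstate}
\psi_0=\Omega,\qquad \psi_1=b^\dagger(f)\Omega,\qquad b(f)\Omega=0,
\end{equation}
where $\Omega$ is \emph{any} vector of even parity in which the mode $f$ is empty. We call $\Omega$ the background. Mixed backgrounds are included by passing to their GNS representation. The Dirac state of \cite{ML} is obtained by taking the vacuum for $\Omega$ and a single Unruh mode for $f$.

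We will also treat a wider class of Dirac states. Let Alice have $n$ modes, and let $f_1,\dots,f_n\in\hh$ be orthonormal. We require only that
\begin{enumerate}
\item[(i)] the global state is invariant under fermion parity;
\item[(ii)] its restriction to Alice and the modes $f_1,\dots,f_n$ is pure and maximally entangled, with Schmidt rank $2^n$.
\end{enumerate}

The ordinary negativity $\N$ is minus the sum of the negative eigenvalues of the partial transpose $\rho^T$ \cite{VW}. We write this in a form that also applies to a region with infinitely many modes. An element of the algebra of Alice and Rob is $X=\sum_{ij}\ket i\!\bra j\otimes X_{ij}$, with the $X_{ij}$ in Rob's field algebra. For the state \eqref{state},
\begin{equation}\label{ordinary}
\N_{AR}=\sup_{0\le X\le1}\left(-\langle X\rangle_T\right),\qquad
\langle X\rangle_T=\frac12\sum_{i,j=0}^1\bra{\psi_j}X_{ij}\ket{\psi_i}.
\end{equation}
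When a density matrix exists, $\langle X\rangle_T=\tr(\rho^TX)$. For fermions, Alice's mode comes first in the Jordan-Wigner ordering. Reduced states are defined by restriction to a subalgebra, so no ordering ambiguity arises.

To define the fermionic negativity, take finitely many modes and let $\tau$ be the normalised trace. We normalise density operators by $\tau(\varrho)=1$ and expand them in products of Majorana operators. Tracing out a mode deletes every product that contains one of its two Majorana operators. The fermionic partial transpose $\Theta$ multiplies a product containing $k$ of Alice's Majorana operators by $i^k$. Then \cite{SSR,SR}
\begin{equation}\label{fermneg}
\NF=\frac{\|\Theta\varrho\|_1-1}{2},\qquad \|x\|_1=\tau\big(\sqrt{x^\dagger x}\big).
\end{equation}
This quantity is invariant under parity-preserving local unitaries \cite{SR}. For a region with infinitely many modes we take the supremum over its finite-dimensional subspaces of modes. We will see that the supremum is attained.

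\section{Entanglement for the Dirac field}\label{sec4}

\subsection{Fermionic negativity: independence of the background}\label{sec4a}

Consider any state satisfying (i) and (ii). Suppose for now that Rob holds a finite-dimensional space of modes $\mathcal W$, with projector $E_{\mathcal W}$. We will obtain his density operator with Alice, transpose it, and factorise the result.

\subsubsection{Density operator}

Choose the basis $f_j$ of the packets so that the matrix $(T_{\mathcal W})_{jl}=\langle f_j,E_{\mathcal W}f_l\rangle$ is diagonal, with entries $\eta_j\in[0,1]$. Put $c_j=\sqrt{\eta_j}$ and $s_j=\sqrt{1-\eta_j}$. Then
\begin{equation}\label{split}
f_j=c_jg_j+s_j\bar g_j,\qquad h_j:=-s_jg_j+c_j\bar g_j ,
\end{equation}
where the $g_j\in\mathcal W$ and the $\bar g_j\perp\mathcal W$ are orthonormal. If $c_j=0$ or $s_j=0$, we supply the missing mode as a maximally mixed spectator, which changes no trace norm. Let $\mathcal Z$ be the orthogonal complement of the $g_j$ in $\mathcal W$. From now on we restrict the state to Alice and the modes $g_j$, $\bar g_j$ and $\mathcal Z$.

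A unit vector $v$ gives two Majorana operators $\gamma(v)$ and $\gamma(iv)$, where $\gamma(v)=b(v)+b^\dagger(v)$. Denote those of $f_j,g_j,\bar g_j,h_j$ by $F_k,G_k,\bar G_k,H_k$, with $k=1,\dots,2n$. Each coefficient $c_j$, $s_j$ now appears twice, and we label the coefficients by $k$ as well. We have
\begin{equation}\label{maj}
F_k=c_kG_k+s_k\bar G_k,\qquad H_k=-s_kG_k+c_k\bar G_k,\qquad F_kH_k=G_k\bar G_k .
\end{equation}

Let $\alpha_k$ be Alice's Majorana operators. By (i), the pure state in (ii) has definite parity. Two maximally entangled vectors of the same parity differ by a parity-preserving unitary on Alice, which does not change $\NF$. Replacing $\alpha_1$ by $-\alpha_1$ if necessary, which does not change $\Theta$, we may therefore assume that $i\alpha_kF_k=1$ on the state for all $k$.

The operator $Q=\prod_k(1+i\alpha_kF_k)/2$ is a rank one projector in the algebra of the $\alpha_k$ and $F_k$. It commutes with the remaining Majorana operators, and $\varrho=Q\varrho Q$. Hence
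\begin{equation}\label{rho}
\varrho=\prod_{k=1}^{2n}(1+i\alpha_kF_k)\;w,
\end{equation}
where $w$ is the density operator of the modes $h_j$ and $\mathcal Z$. All we know about it is that $w\ge0$ and $\tau(w)=1$. We expand it as
\begin{equation}\label{w}
w=\sum_{\epsilon\in\{0,1\}^{2n}}H_1^{\epsilon_1}\cdots H_{2n}^{\epsilon_{2n}}\,w_\epsilon ,
\end{equation}
with $w_\epsilon$ in the algebra of $\mathcal Z$.

Each factor $1+i\alpha_kF_k$ commutes with every $H_l$. Thus $\varrho$ is a sum of ordered products of the factors $(1+i\alpha_kF_k)H_k^{\epsilon_k}$, followed by $w_\epsilon$. Different factors contain different Majorana operators, so the modes $\bar g_j$ can be traced out factor by factor. By \eqref{maj},
\begin{equation}
1+i\alpha_kF_k\;\longmapsto\;1+ic_k\alpha_kG_k,\qquad
(1+i\alpha_kF_k)H_k=H_k+i\alpha_kG_k\bar G_k\;\longmapsto\;-s_kG_k .
\end{equation}

\subsubsection{Partial transpose}

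The map $\Theta$ also acts factor by factor, and gives
\begin{equation}\label{theta}
\Theta\varrho_{AR}=\sum_\epsilon Y_1^{(\epsilon_1)}\cdots Y_{2n}^{(\epsilon_{2n})}\,w_\epsilon,\qquad
Y_k^{(0)}=1-c_k\alpha_kG_k,\qquad Y_k^{(1)}=-s_kG_k .
\end{equation}

The operator $\alpha_kG_k$ is anti-Hermitian and squares to $-1$. Therefore
\begin{equation}
U_k=\exp\left(-\tfrac12\theta_k\,\alpha_kG_k\right),\qquad \tan\theta_k=c_k,
\end{equation}
is unitary, and $U_k^2=(1-c_k\alpha_kG_k)/\sqrt{1+c_k^2}$. Since $G_k$ anticommutes with $\alpha_kG_k$, we also have $U_kG_kU_k=G_k$. The key point is that both factors in \eqref{theta} can now be written in the same form,
\begin{equation}\label{key}
Y_k^{(\epsilon_k)}=\sqrt{1+c_k^2}\;U_k\,(-\lambda_kG_k)^{\epsilon_k}\,U_k,\qquad
\lambda_k=\frac{s_k}{\sqrt{1+c_k^2}}\in[0,1].
\end{equation}

Each $U_k$ commutes with the factors of other indices and with $w_\epsilon$. Setting $U=\prod_kU_k$, we obtain
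\begin{equation}\label{factor}
\Theta\varrho_{AR}=\prod_{k=1}^{2n}\sqrt{1+c_k^2}\;\;U\sigma U,\qquad
\sigma=\sum_\epsilon(-\lambda_1G_1)^{\epsilon_1}\cdots(-\lambda_{2n}G_{2n})^{\epsilon_{2n}}\,w_\epsilon .
\end{equation}

\subsubsection{Trace norm}

The operator $\sigma$ is a density operator. To see this, substitute
\begin{equation}
H_k\;\longmapsto\;-\lambda_kG_k+\sqrt{1-\lambda_k^2}\;\bar G_k
\end{equation}
in \eqref{w}. The new operators are again mutually anticommuting Majorana operators, and they anticommute with those of $\mathcal Z$. The substitution is therefore a trace-preserving $*$-homomorphism, and it maps $w$ to a density operator. Tracing out the modes $\bar g_j$ from the latter gives exactly $\sigma$.

It follows that $\|U\sigma U\|_1=\tau(\sigma)=1$, whatever $w$ is. From \eqref{factor},
\begin{equation}
\|\Theta\varrho_{AR}\|_1=\prod_{j=1}^n(1+\eta_j)=\det(1+T_{\mathcal W}).
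\end{equation}

Finally, let $\mathcal W$ range over the finite-dimensional spaces of modes of a region $O$, and put $(T_O)_{jl}=\langle f_j,E_Of_l\rangle$. We have $0\le T_{\mathcal W}\le T_O$, with $T_{\mathcal W}=T_O$ as soon as $\mathcal W$ contains the vectors $E_Of_j$. We have thus proved that, \emph{for every state satisfying (i) and (ii) and every region $O$,}
\begin{equation}\label{det}
\boxed{\;\NF_{AO}=\frac{\det(1+T_O)-1}{2}\;}
\end{equation}

The $n$ modes $E_Of_j$ already carry all of this negativity. The other modes of the region may be strongly correlated with them, but add nothing to it.

\subsection{Entanglement conservation and flux across the horizon}

For one packet, \eqref{det} reduces to $\NF_{AO}=\langle f,E_Of\rangle/2$, which is \eqref{main}. The negativity is then an additive function of the region. \emph{For every partition of every Cauchy surface into regions $O_m$,}
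\begin{equation}\label{law}
\boxed{\;\sum_m\NF_{AO_m}=\frac12\;}
\end{equation}
For several packets the additive quantity is the matrix $T_O$, which determines the negativity through \eqref{det}.

\subsubsection{Bipartitions Alice-Rob and Alice-AntiRob}

For a positive energy packet in Minkowski space-time, \eqref{PEP} gives
\begin{equation}\label{rindler}
\NF_{AR}=\frac12\int\frac{d\mu_f(\omega)}{1+e^{-2\pi\omega}},\qquad
\NF_{A\bar R}=\frac12\int\frac{d\mu_f(\omega)}{1+e^{2\pi\omega}},\qquad
\NF_{AR}+\NF_{A\bar R}=\frac12 .
\end{equation}
In the SMA these are precisely the values \eqref{old}. For the modes of \cite{Bruschi} they give
\begin{equation}
\NF_{AR}=\tfrac12\left(|q_R|^2\cos^2r_d+|q_L|^2\sin^2r_d\right).
\end{equation}
This tends to $1/4$ at infinite acceleration for every $q_R$. A limit independent of $q_R$ was found for the ordinary negativity in \cite{MM12}.

\subsubsection{Bipartition Alice-black hole exterior}

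Take two Cauchy surfaces of a black hole space-time, the second to the future of the first. Let $O_1$ and $O_2$ be their exterior parts, and let $\mathcal B$ be the piece of the horizon between them, assumed regular enough for Gauss' theorem. For a smooth packet with compactly supported Cauchy data, \eqref{main} and $\nabla_\mu j_f^\mu=0$ give
\begin{equation}\label{flux}
\NF_{AO_1}-\NF_{AO_2}=\frac12\int_{\mathcal B}j_f^\mu\,d\Sigma_\mu .
\end{equation}
The exterior loses negativity at half the rate at which probability falls into the hole. The Hawking radiation enters only through the background $w$, so it drops out of this balance exactly.

Maximal entanglement is essential for this cancellation. Consider instead the state $p_0^{1/2}\ket{00}+p_1^{1/2}\ket{11}$ of Alice and $f$. Let the mode $h$ of \eqref{split} be uncorrelated with the others, and occupied with probability $\nu$. The state of Alice and $g$ has coherence $\sqrt{p_0p_1\eta}$, and total population
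\begin{equation}
y=(1-\eta)\left[p_0\nu+p_1(1-\nu)\right]
\end{equation}
on $\ket{01}$ and $\ket{10}$. Its partial transpose has a single non-trivial $2\times2$ block, which gives $2\NF=\sqrt{y^2+4p_0p_1\eta}-y$. For $0<\eta<1$ and $p_0p_1\ne0$, this is independent of $\nu$ only if $p_0=p_1$.

\subsection{Ordinary negativity: from conservation to a sharp bound}

Equation \eqref{old} was obtained with the ordinary negativity, so we now ask what remains of it for that measure. We take the state \eqref{state}, \eqref{diracstate}, with arbitrary background. Rob may hold any region, with projector $E$.

Put $\eta=\langle f,Ef\rangle$, and define $c,s,g,\bar g,h$ as in \eqref{split}, with $E$ in place of $E_{\mathcal W}$. If $\eta=0$ or $\eta=1$, then clearly $\N_{AR}=\eta/2$, so assume $0<\eta<1$.

\subsubsection{Partial transpose}

We factorise the Hilbert space of the field as $\mathbb C^2\otimes\mathcal F\otimes\mathbb C^2$, with
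\begin{equation}
b(g)=\sigma_-\otimes1\otimes1,\qquad b(v)=Z\otimes b_0(v)\otimes1,\qquad b(\bar g)=Z\otimes\Pi\otimes\sigma_- .
\end{equation}
Here $v\perp g,\bar g$, $\sigma_-=\ket0\!\bra1$, $Z=\mathrm{diag}(1,-1)$, and $\Pi$ is the parity on $\mathcal F$. Rob's algebra acts trivially on the last factor.

Since $f$ is empty and $\Omega$ is even,
\begin{equation}
\Omega=\ket0\chi_0\ket0+b^\dagger(h)\ket0\chi_1\ket0,\qquad \Pi\chi_0=\chi_0,\quad\Pi\chi_1=-\chi_1,\quad\|\chi_0\|^2+\|\chi_1\|^2=1 .
\end{equation}
Using $b^\dagger(f)b^\dagger(h)=b^\dagger(g)b^\dagger(\bar g)$, we find
\begin{align}
\psi_0&=\big(\ket0\chi_0-s\ket1\chi_1\big)\ket0-c\ket0\chi_1\ket1,\\
\psi_1&=c\ket1\chi_0\ket0+\big(s\ket0\chi_0-\ket1\chi_1\big)\ket1 .
\end{align}

We now trace out $\bar g$ and transpose Alice. Write $[v]=\ket v\!\bra v$, and let $\ket{ij}$ denote the occupations of Alice and $g$. The result is
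\begin{equation}\label{rhoT}
2\rho^T=\eta\,[\ket{00}\chi_1]+\eta\,[\ket{11}\chi_0]+B(e_1,e_2,e_3)+B(e_1',e_2',e_3'),
\end{equation}
where
\begin{gather}
B(e_1,e_2,e_3)=[e_3-se_2]+c\big(\ket{e_1}\!\bra{e_2-se_3}+\text{H.c.}\big),\\
(e_1,e_2,e_3)=(\ket{01}\chi_0,\ket{10}\chi_0,\ket{11}\chi_1),\qquad
(e_1',e_2',e_3')=(\ket{10}\chi_1,\ket{01}\chi_1,\ket{00}\chi_0).
\end{gather}

Comparing coefficients, one checks the identity
\begin{equation}
B(e_1,e_2,e_3)=[e_3-se_2-cs\,e_1]+\frac{\eta^2}{1+\eta}[ce_1+e_2]-\frac{\eta}{1+\eta}[e_1-ce_2].
\end{equation}
Introduce the unit vectors
\begin{equation}
u=\frac{c\ket{01}+\ket{10}}{\sqrt{1+\eta}},\qquad m=\frac{\ket{01}-c\ket{10}}{\sqrt{1+\eta}},\qquad m'=\frac{\ket{10}-c\ket{01}}{\sqrt{1+\eta}} .
\end{equation}
Dropping some of the positive terms in \eqref{rhoT} leaves
\begin{equation}\label{lower}
2\rho^T\ge\eta^2[u\chi_0]-\eta[m\chi_0]-\eta[m'\chi_1].
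\end{equation}

\subsubsection{Bipartition Alice-Rob}

Let $0\le X\le1$ belong to the algebra of Alice and Rob, and put
\begin{equation}
x=\bra{u\chi_0}X\ket{u\chi_0},\qquad x'=\bra{m'\chi_1}(1-X)\ket{m'\chi_1}.
\end{equation}
From \eqref{lower},
\begin{equation}\label{xx}
-2\langle X\rangle_T\le\eta-\eta x'-\eta^2x\le\eta-\eta^2(x+x').
\end{equation}

To bound $x+x'$ from below, take a unit mode $\ell$ outside Rob's region, with $\ell\perp\bar g$. The contraction $D=b_0^\dagger(\ell)\Pi$ commutes with $X$. Writing $D=XD+D(1-X)$ and applying the Cauchy-Schwarz inequality gives
\begin{equation}
|\bra{u\chi_0}D\ket{m'\chi_1}|\le\sqrt x\,\|\chi_1\|+\sqrt{x'}\,\|\chi_0\|\le\sqrt{x+x'} .
\end{equation}
The left-hand side is the modulus of the product of
\begin{equation}
\langle u|m'\rangle=\frac{1-\eta}{1+\eta}\qquad\text{and}\qquad\bra{\chi_0}b_0^\dagger(\ell)\ket{\chi_1}=\bra\Omega b^\dagger(\ell)b(h)\ket\Omega .
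\end{equation}
Inserting this in \eqref{xx} and taking the supremum over $X$, we obtain, for every such $\ell$,
\begin{equation}\label{gap}
\N_{AR}\le\frac\eta2-\frac{\eta^2}{2}\left(\frac{1-\eta}{1+\eta}\right)^2\big|\bra\Omega b^\dagger(\ell)b(h)\ket\Omega\big|^2 .
\end{equation}

In particular, \eqref{xx} shows that $\N_{AO}\le\NF_{AO}$ for every region. Together with \eqref{law}, this gives the linear monogamy relation
\begin{equation}\label{linear}
\sum_m\N_{AO_m}\le\frac12
\end{equation}
for every packet, background and partition. By \eqref{old} the constant cannot be improved.

There is also a lower bound that is independent of the background. Taking $X=\frac12[\ket{01}-\ket{10}]\otimes1$ in \eqref{rhoT} gives
\begin{equation}
\N_{AR}\ge\frac{2\sqrt\eta-1+\eta}{4}.
\end{equation}
The same bound holds for AntiRob with $\eta$ replaced by $1-\eta$. One of the two observers therefore always has $\N\ge(2\sqrt2-1)/8$.

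\subsubsection{Strict inequality across the Rindler horizon}

Now let $\Omega$ be the Minkowski vacuum and $f$ any normalised positive energy packet. By \eqref{PEP}, $0<\eta<1$. By \eqref{twopt}, the correlation in \eqref{gap} equals $-\langle Ph,\ell\rangle$.

Suppose that it vanishes for all admissible $\ell$. Then $\bar EPh$ is a multiple of $\bar g$, so $\bar E(Ph-\beta f)=0$ for some number $\beta$. By \eqref{PEP}, $\bar E$ is injective on $P\hh$, and hence $Ph=\beta f$. Taking the inner product with $f$ gives $\beta=\langle f,h\rangle=0$.

On the other hand, \eqref{split} gives $cs\,h=\eta f-Ef$. Thus $Ph=0$ means $PEPf=\eta f$, and $f$ would be an eigenvector of $K$. There is no such normalisable vector, so the correction in \eqref{gap} is non-zero for some $\ell$. The same argument applies to AntiRob. We conclude that \emph{for every normalisable packet on the Minkowski vacuum,}
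\begin{equation}\label{strict}
\N_{AR}+\N_{A\bar R}<\frac12=\NF_{AR}+\NF_{A\bar R}.
\end{equation}
The SMA treats $f$ as an eigenvector of $K$, and in that idealisation the two measures agree. For actual packets only the fermionic one is conserved.

\section{Entanglement for the scalar field}\label{sec5}

We turn to the state \eqref{state} for a scalar field, with $\psi_0=\Omega$ the Minkowski vacuum and $\psi_1=\ket f$ an arbitrary normalised one particle state. Its behaviour is governed by the two numbers
\begin{equation}\label{kappa}
\kappa_R=\int\left(e^{2\pi\omega}-1\right)d\mu_f(\omega),\qquad
\kappa_{\bar R}=\int\left(e^{-2\pi\omega}-1\right)d\mu_f(\omega),
\end{equation}
which may be $+\infty$.

\subsection{Partial transpose}

Assume that $\kappa_R<\infty$. By \eqref{adjoint}, the one particle vector $\chi=S^\dagger f$ exists and $\|\chi\|^2=1+\kappa_R$. It satisfies $\langle\chi,v\rangle=\langle v,f\rangle$ for all $v\in\mathcal H_I$.

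For any one particle vector $\xi$, normal ordering gives
\begin{equation}
\bra\Omega W(v)\ket\xi=i\langle v,\xi\rangle N_v,\qquad
\bra\xi W(v)\ket\Omega=i\langle\xi,v\rangle N_v,\qquad
\bra\xi W(v)\ket\xi=\left(\|\xi\|^2-|\langle v,\xi\rangle|^2\right)N_v ,
\end{equation}
where $N_v=\bra\Omega W(v)\ket\Omega$. Comparing $\xi=f$ with $\xi=\chi$, we find that for $A=W(v)$ and $v\in\mathcal H_I$,
\begin{equation}
\bra fA\ket\Omega=\bra\Omega A\ket\chi,\qquad
\bra\Omega A\ket f=\bra\chi A\ket\Omega,\qquad
\bra fA\ket f=\bra\chi A\ket\chi-\kappa_R\bra\Omega A\ket\Omega .
\end{equation}
By linearity and weak continuity these identities hold on the whole of Rob's algebra. Substituting them in \eqref{ordinary} gives
\begin{equation}\label{bosT}
2\langle X\rangle_T=\bra\Xi X\ket\Xi-\kappa_R\bra\Omega X_{11}\ket\Omega,\qquad
\ket\Xi=\ket0_A\ket\Omega+\ket1_A\ket\chi .
\end{equation}

\subsection{Entanglement on the two sides of the horizon}

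\subsubsection{Bipartition Alice-Rob}

For $0\le X\le1$, the first term in \eqref{bosT} is non-negative. Therefore $\N_{AR}\le\max(\kappa_R,0)/2$.

For the converse we need suitable bounded operators in Rob's algebra. Given $z=v_1+iv_2$ in the domain of $S$, define
\begin{equation}
A_t^\dagger=\frac{W(tv_1)-1}{it}+i\,\frac{W(tv_2)-1}{it}.
\end{equation}
As $t\to0$, we have $A_t^\dagger\Omega\to z$ and $A_t\Omega\to Sz$ in norm. Let $V_t$ be the column with entries $-A_t$ and $1$.

Suppose that $\N_{AR}=0$, with no assumption on $\kappa_R$. Then $\langle V_tV_t^\dagger\rangle_T\ge0$, and in the limit
\begin{equation}
\|z\|^2-2\,\mathrm{Re}\langle f,Sz\rangle+1\ge0 .
\end{equation}
This is a second moment test of the kind introduced in \cite{SV,HZ}. Optimising over multiples of $z$ gives $|\langle f,Sz\rangle|\le\|z\|$ for all $z$ in the domain of $S$. Hence $S^\dagger f$ exists and has norm at most one, that is, $\kappa_R\le0$. We have proved that
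\begin{equation}\label{criterion}
\boxed{\;\N_{AR}=0\iff\int e^{2\pi\omega}\,d\mu_f(\omega)\le1\;}
\end{equation}

To obtain a quantitative lower bound, suppose that $\kappa_R>0$ and that $M=\int e^{4\pi\omega}d\mu_f$ is finite. By \eqref{adjoint}, $\chi$ is in the domain of $S$ and $\|S\chi\|^2=M$. Take $z=\chi$ and the projector $X=V_t(1+A_t^\dagger A_t)^{-1}V_t^\dagger$. Then
\begin{equation}
\bra\Xi X\ket\Xi\le\|\chi-A_t^\dagger\Omega\|^2\to0,\qquad
\bra\Omega X_{11}\ket\Omega\ge\frac1{1+\|A_t\Omega\|^2}\to\frac1{1+M},
\end{equation}
where the second inequality is Jensen's. Together with \eqref{bosT}, this gives
\begin{equation}\label{bounds}
\frac{\kappa_R}{2(1+M)}\le\N_{AR}\le\frac{\kappa_R}{2}.
\end{equation}

\subsubsection{Bipartition Alice-AntiRob}

Equations \eqref{criterion} and \eqref{bounds} hold for AntiRob after the replacement $\omega\to-\omega$. In the SMA, $\kappa_R=1/\sinh^2r_s$ and $\kappa_{\bar R}=-1/\cosh^2r_s$, which recovers the result $\N_{A\bar R}=0$ of \cite{ML}. We now see that it extends exactly to the packets with $\kappa_{\bar R}\le0$. For the modes treated numerically in \cite{Bruschi}, the criterion says that $\N_{A\bar R}>0$ if and only if $|q_R|\tanh r_s<|q_L|$.

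For every normalisable packet,
\begin{equation}
\kappa_R+\kappa_{\bar R}=4\int\sinh^2(\pi\omega)\,d\mu_f(\omega)>0 .
\end{equation}
Alice is therefore always entangled with at least one side of the horizon. If $\mu_f$ is symmetric, she is entangled with both.

The amount, however, can be arbitrarily small. If $\mu_f$ is supported in $[-\delta,\delta]$, then
\begin{equation}
\N_{AR}+\N_{A\bar R}\le e^{2\pi\delta}-1 ,
\end{equation}
which vanishes as $\delta\to0$. For Dirac packets with the same distribution of frequencies, the fermionic negativities still add up to $1/2$, and one of the ordinary ones exceeds $0.22$.

\section{Conclusions}\label{sec6}

We have shown that the fermionic conservation law of \cite{ML} is a special case of an exact identity. When Alice is maximally entangled with a Dirac wave packet, her fermionic negativity is distributed over space with the density of the packet's conserved current. The identity holds for arbitrary packets, regions and globally hyperbolic space-times. It is also independent of the state of every other mode, so neither Unruh nor Hawking radiation affects it. For several packets it is replaced by the determinant \eqref{det}.

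The origin of the law is the factorisation \eqref{factor}, which uses only the anticommutation relations. The linearity of the Dirac equation is needed only to identify the packet on different Cauchy surfaces. At a fixed time, \eqref{det} applies equally to strongly interacting lattice fermions.

The choice of partial transpose, which makes no difference in \eqref{old}, matters beyond the SMA. The ordinary negativity obeys the linear bound \eqref{linear}. Across a Rindler horizon the bound is strict for every normalisable packet on the vacuum, with the deficit estimated by \eqref{gap}.

For scalar fields, the absence of entanglement behind the horizon depends on the packet, and \eqref{criterion} decides it in all cases. The difference between the two statistics that holds for arbitrary packets is a different one. The total negativity on the two sides can be made arbitrarily small for bosons, and it cannot for fermions.

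Our exact law requires maximal entanglement with the full Fock space of the chosen packets. It does not cover states of smaller Schmidt rank, such as spin Bell states, and their behaviour for general packets remains open.

\end{document}
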